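\documentclass{article}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\LUC}{\mathsf{LUC}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\UM}{\mathbf{M}_{\mathsf u}(r\,G)}
\newcommand{\BLip}{\mathsf{BLip_b}}
\newcommand{\clorb}[1]{\overline{\mathsf{orb}}(#1)}
\newcommand{\LCBP}{\Lambda^{\mathsf{CBP}}}
\newcommand{\Lfin}{\Lambda^{\mathsf{fin}}}
\newcommand{\rp}{\mathsf{RP}}
\newcommand{\cov}{\eta^{\sharp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\real}{{\mathbb R}}
\newcommand{\pf}{\noindent\textbf{Proof}. }
\newcommand{\qed}{\hfill $\Box$\vspace{3mm}}

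\title{Measurable centres beyond locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In convolution semigroups over a unitarily representable group, the measurable centre and the
topological centre both consist of the uniform measures.
This fails for the additive group of $c_0$ and for that of a reflexive Banach space,
which answers a question of Pachl.
For every ambitable group, translations of finite Borel class are continuous,
and this bound on the class is sharp.
Every SIN group, in particular every abelian group, is precompact or ambitable.
\end{abstract}


\section{Overview}

Let $G$ be a topological group, $\LUC(G)^\ast$ its convolution algebra and $G^\LUC$ its greatest
ambit, and let $G^\LUC\subseteq S\subseteq\LUC(G)^\ast$.
The topological centre $\Lambda(S)$ consists of those $\mm\in S$ for which all the functions
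$\nn\mapsto\mm\star\nn(f)$, $f\in\LUC(G)$, are weak$^\ast$ continuous on $S$.
If we ask only that they be CBP measurable, a condition weaker than Borel measurability,
we get the measurable centre $\LCBP(S)$.
Strengthening a theorem of Lau~\cite{Lau}, Pachl~\cite[Th.3.1]{P11} proved that
\begin{equation}\label{eq:main}
\Lambda(S)=\LCBP(S)=S\cap\UM
\end{equation}
when $G$ is locally compact.
Here $\UM$ is the space of uniform measures, which for these groups are the finite Radon measures.
He noted that the proof works for ambitable groups with the $(\ell_1)$ property,
a class that contains no infinite-dimensional normed space,
and asked whether $\LCBP(\LUC(G)^\ast)=\UM$ for every topological group.

The answer is no. The following results show how far the theorem does extend.

\begin{enumerate}
\item
The equalities (\ref{eq:main}) hold for every subgroup of the unitary group of a Hilbert space,
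and for the additive groups $L_p$, $1\le p<\infty$ (Corollary~\ref{cor:CBP}).
The first class contains all locally compact groups.
\item
They fail for $c_0$ and for Tsirelson's reflexive space.
Over each of these groups, some point of $G^\LUC$ has a Borel measurable but
discontinuous translation (Theorem~\ref{th:example}).
\item
For every precompact or ambitable group, so for every separable group,
the elements with translations of \emph{finite} Borel class are exactly the uniform measures
(Theorem~\ref{th:centres}).
The examples in 2 lie at the first infinite level of the Borel hierarchy, so the bound is optimal.
\item
Every SIN group and every unitarily representable group is precompact or ambitable
(Theorem~\ref{th:ambitable}).
Thus 3, and with it the equality $\Lambda(S)=S\cap\UM$, holds for all abelian groups.
\end{enumerate}

The closest predecessors of 1 and 3 are the theorems of Christensen and Pachl~\cite{CP} on
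measurable functionals, and the weak sequential completeness of spaces of measures~\cite{P79}.
The closest predecessor of 2 is an example of Schachermayer~\cite{Sch} on $c_0$.
As described in~\cite{P11}, it concerns the weaker Baire-property measurability;
I have not compared his construction with the ones given here.
As for 4, the question whether every group is precompact or ambitable was raised in~\cite{P09},
where it was answered under cardinality restrictions.
One abelian group outside those restrictions was recently shown to be ambitable in~\cite{P26}.
The question for arbitrary groups is not settled here.


\section{Preliminaries}

The notation follows~\cite{P11}. Topological spaces are Hausdorff and scalars are real.
We write $r\,G$ for the group $G$ with its right uniformity, $\LUC(G)$ for the bounded uniformly
continuous functions on $r\,G$, and $\rp(G)$ for the continuous right-invariant pseudometrics
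on~$G$.
For $\Delta\in\rp(G)$, the set $\BLip(\Delta)$ consists of the functions $G\to[-1,1]$ that are
1-Lipschitz for $\Delta$. It carries the compact topology of pointwise convergence.
Each $h\in\LUC(G)$ is 1-Lipschitz for the pseudometric
$\Delta_h(x,y):=\sup_z\abs{h(xz)-h(yz)}$, which is in $\rp(G)$.

A functional in $\LUC(G)^\ast$ is a \emph{uniform measure} iff it is continuous on every
$\BLip(\Delta)$. When $G$ is precompact, $\UM=\LUC(G)^\ast$.
The weak$^\ast$ closure of the point evaluations is $G^\LUC$.
Since $\LUC(G)=C(G^\LUC)$, each $\mm\in\LUC(G)^\ast$ is also a Radon measure on $G^\LUC$,
with variation $\abs{\mm}$.

For $f\in\LUC(G)$ and $\nn\in\LUC(G)^\ast$ let $\varphi_f(\nn)\in\LUC(G)$ be the function
$x\mapsto\nn(f(x\,\cdot))$.
Convolution is defined by $\mm\star\nn(f):=\mm(\varphi_f(\nn))$.
Let $\clorb{f}$ be the pointwise closure of the set of translates $z\mapsto f(zx)$, $x\in G$.
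The group $G$ is \emph{ambitable} iff every $\BLip(\Delta)$ is contained in $\clorb{f}$ for some
$f\in\LUC(G)$.

\begin{fact}[Lemma~5.1 in~\cite{P09}, Prop.~4.2 in~\cite{FN}]\label{fact:basic}
The mapping $\varphi_f$ takes $G^\LUC$ continuously onto $\clorb{f}$.
If $\mm\in\UM$ then $\mm\circ\varphi_f$ is weak$^\ast$ continuous on $\LUC(G)^\ast$.
\end{fact}

When $\Delta\in\rp(G)$ is understood, $B_r:=\{x\mid\Delta(x,e)\le r\}$.
This set is symmetric, and $B_rP$ is the union of the closed $r$-balls with centres in $P$.
Let $\cov(\Delta)$ be the least cardinality of a set $P$ such that $G=B_1P$.

\begin{fact}[Theorems~3.3 and~4.4 in~\cite{P09}]\label{fact:cov}
{\rm(1)} If $G=KB_1P$ with $K$ finite and $P$ infinite, then $G=B_2P'$ for some $P'$ with
$\abs{P'}\le\abs{P}$.

{\rm(2)} If among the cardinals $\cov(\Delta)$, $\Delta\in\rp(G)$, there is a largest one,
and it is infinite, then $G$ is ambitable.
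\end{fact}

By part (2), separable groups are precompact or ambitable.

A subset of a topological space $X$ is a \emph{CBP set} iff its preimage under every continuous
mapping from a compact space into $X$ has the Baire property.
These sets form a $\sigma$-algebra that contains the Borel sets, and
\emph{CBP measurability} refers to that $\sigma$-algebra.
Call $\mm\in\LUC(G)^\ast$ a \emph{CBP functional} iff it is CBP measurable on every $\BLip(\Delta)$.

\begin{fact}[Fremlin; Theorem~2.4 in~\cite{P11}]\label{fact:quotient}
Let $\pi\colon K\to X$ be a continuous surjection of compact spaces.
If $\pi^{-1}(A)$ is a CBP set then so is $A\subseteq X$.
\end{fact}

\begin{fact}[Lemma~2.7 in~\cite{P11}, based on~\cite{CP}]\label{fact:sum}
Let $\mm$ be a CBP functional, and $(\phi_i)_{i\in I}$ a uniformly continuous mapping from $r\,G$
to the unit ball of $\ell_1(I)$. Then $\mm(\sum_i\phi_i)=\sum_i\mm(\phi_i)$,
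and the last sum converges absolutely.
\end{fact}

Let $\mathcal B_0(X)$ be the algebra generated by the closed subsets of $X$, and
$\mathcal B_{n+1}(X)$ the algebra generated by countable unions of members of $\mathcal B_n(X)$.
The members of $\bigcup_n\mathcal B_n(X)$ are the sets \emph{of finite class}.
A real function $h$ is \emph{of finite class} iff each set $\{h>t\}$ is.

\begin{fact}[22.4 and 24.3 in~\cite{Kec}]\label{fact:hierarchy}
In the Cantor space $2^\omega$, no single $\mathcal B_n$ contains all sets of finite class.
The indicator of each set of finite class is, for some $k\ge1$, an iterated pointwise limit
$\lim_{n_1}\cdots\lim_{n_k}c_{n_1\dots n_k}$ of continuous functions with values in $[0,1]$.
\end{fact}

The counterpart of Fact~\ref{fact:quotient} for Borel classes is due to Saint Raymond~\cite{SR}
and to Holick\'y and Spurn\'y~\cite{HoS}. The version we need has a short proof.

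\begin{lemma}\label{lemma:quotient}
Let $\pi\colon K\to X$ be a continuous surjection of compact spaces and $A\subseteq X$.
If $\pi^{-1}(A)\in\mathcal B_n(K)$ then $A\in\mathcal B_n(X)$.
\end{lemma}

\pf
Only countably many closed sets $Z_0,Z_1,\dots$ are used in building $\pi^{-1}(A)$.
For $x\in X$ put $K_0(x):=\pi^{-1}(x)$.
Let $K_{i+1}(x)$ be $K_i(x)\cap Z_i$ if this set is non-empty, and $K_i(x)$ otherwise.
Choose $\sigma(x)\in\bigcap_iK_i(x)$.
Whether $\sigma(x)\in Z_i$ depends only on which of the closed sets
$\pi(\bigcap_{j\in J}Z_j)$, $J\subseteq\{0,\dots,i\}$, contain $x$.
Hence $\sigma^{-1}(Z_i)\in\mathcal B_0(X)$, and
$A=\sigma^{-1}(\pi^{-1}(A))\in\mathcal B_n(X)$.
\qed


\section{Measurable functionals}\label{s:functionals}

Say that $r\,G$ has the \emph{$(\ell_2)$ property} iff for every $\Delta\in\rp(G)$ there is a
uniformly continuous mapping $\Phi$ from $r\,G$ to a Hilbert space such that
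$\norm{\Phi(x)-\Phi(y)}\le1$ implies $\Delta(x,y)\le1$.
The $(\ell_1)$ property of~\cite{P11} implies this one: take square roots of the partition of unity.

A group is \emph{unitarily representable} iff it is a topological subgroup of the group of linear
surjective isometries of a Hilbert space $\Hil$, with the strong operator topology.
Its right uniformity is then induced by the mappings $x\mapsto x^{-1}\xi$, $\xi\in\Hil$,
and so it has the $(\ell_2)$ property.
The regular representation shows that locally compact groups are unitarily representable.

\begin{theorem}\label{th:hilbert}
Assume that $r\,G$ has the $(\ell_2)$ property, or that $G$ is the additive group of a normed
space whose unit ball embeds uniformly in a Hilbert space.
Then every CBP functional is a uniform measure.
\end{theorem}

\begin{theorem}\label{th:finite}
Let $G$ be any topological group. If $\mm\in\LUC(G)^\ast$ is of finite class on every
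$\BLip(\Delta)$ then $\mm$ is a uniform measure.
\end{theorem}

Both proofs begin with a reduction to positive functionals.
For $h\in\LUC(G)$ write $(h\mm)(f):=\mm(hf)$.
Given $\Delta$ and a non-empty $Y\subseteq G$, write $d_Y(x):=\min(1,\Delta(x,Y))$.

\begin{lemma}\label{lemma:positive}
Let $\mm\in\LUC(G)^\ast$.

{\rm(1)} Every $\qq\ll\abs{\mm}$ is a norm limit of functionals $h\mm$, $h\in\LUC(G)$.
If $\mm$ is a CBP functional then so is $\qq$.

{\rm(2)} If $\inf\{\abs{\mm}(d_F)\mid F\text{ finite}\}=0$ then $\mm$ is continuous on
$\BLip(\Delta)$.
\end{lemma}

\pf
(1) The first statement follows from the Radon--Nikod\'ym theorem and the density of continuous
functions in $L_1(\abs{\mm})$.
The mapping $f\mapsto hf/(1+\norm{h})$ is continuous from $\BLip(\Delta)$ to
$\BLip(\Delta+\Delta_h)$.
So if $\mm$ is a CBP functional then so is each $h\mm$, and so are their norm limits.

(2) For $f,f'\in\BLip(\Delta)$ we have $\abs{f-f'}\le\max_F\abs{f-f'}+2d_F$.
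\qed

\begin{lemma}\label{lemma:tight}
Let $\mm$ be a CBP functional, $\Phi$ a uniformly continuous mapping from $r\,G$ to a Hilbert space,
and $\varepsilon>0$.
There are a non-empty finite $F\subseteq G$ and $0\le v\in\LUC(G)$ such that
$\abs{\mm}(v)<\varepsilon$, and $\dist(\Phi(x),\Phi(F))\le1$ whenever $v(x)<1$.
\end{lemma}

\pf
The Gaussian kernel is positive definite~\cite[Ch.8]{BL}, so there is a mapping $\Psi$ from $G$ to
the unit sphere of some $\ell_2(I)$ with
\[
\norm{\Psi(x)-\Psi(y)}^2=2-2\exp(-\norm{\Phi(x)-\Phi(y)}^2).
\]
By the Cauchy--Schwarz inequality, $x\mapsto(\Psi_i(x)^2)_i$ is uniformly continuous into
$\ell_1(I)$. Since $\abs{\mm}$ is a CBP functional, Fact~\ref{fact:sum} gives a finite
$J\subseteq I$ such that $v:=16\sum_{i\notin J}\Psi_i^2$ satisfies $\abs{\mm}(v)<\varepsilon$.

On $\{v<1\}$, the part of $\Psi$ outside $J$ has norm less than $1/4$,
and the part in $J$ ranges over a totally bounded set.
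Hence there is a finite $F\ne\emptyset$ such that each $x\in\{v<1\}$ has
$\norm{\Psi(x)-\Psi(y)}\le1$ for some $y\in F$.
Then $\norm{\Phi(x)-\Phi(y)}^2\le\ln2<1$.
\qed

\noindent\textbf{Proof of Theorem~\ref{th:hilbert}}.
Take a CBP functional $\mm$, $\Delta\in\rp(G)$ and $\varepsilon>0$.
In the first case apply Lemma~\ref{lemma:tight} to the mapping $\Phi$ that the $(\ell_2)$ property
provides for $\Delta/\varepsilon$. We get $d_F\le\varepsilon+v$.

In the second case apply the lemma first to $\Phi(x)=\norm{x}$.
We get $v_0\ge0$ and $R>0$ such that $\abs{\mm}(v_0)<\varepsilon$, and $\norm{x}\le R$ whenever
$v_0(x)<1$.
Let $\pi$ be the radial retraction onto the ball of radius $R$; it is Lipschitz.
Let $\theta$ be a uniformly continuous mapping from that ball to a Hilbert space such that
$\norm{\theta(x)-\theta(y)}\le1$ implies $\Delta(x,y)\le\varepsilon$.
The lemma for $\Phi=\theta\circ\pi$ now gives $d_{\pi(F)}\le\varepsilon+v_0+v$.

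In both cases Lemma~\ref{lemma:positive}(2) applies.
\qed

The next lemma describes what must happen, in any group, when a CBP functional fails to be a
uniform measure.

\begin{lemma}\label{lemma:profile}
Let $\mm$ be a CBP functional that is not in $\UM$.
There are a probability measure $\qq\ll\abs{\mm}$, a pseudometric $\Delta\in\rp(G)$, and functions
$1=g_0\ge g_1\ge\cdots$ in $\BLip(\Delta)$ tending pointwise to $0$, with the following property.
For every infinite set of integers $M=\{0=m_0<m_1<\cdots\}$, the function
\[
u_M:=\sup_i\,(g_{m_i}-g_{m_{i+1}})
\]
satisfies $\qq(u_M)=0$.
\end{lemma}

\pf
We first construct a transfinite sequence of this kind, and then show that its length is $\omega$.

By Lemma~\ref{lemma:positive}(2), for some pseudometric in $\rp(G)$ the infimum $c$ of
$\abs{\mm}(d_F)$ over finite sets $F$ is positive.
Since $d_G=0$, there is a set $Y$ of least cardinality such that
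$b:=c-\abs{\mm}(d_Y)>0$, and $Y$ is infinite.
Let $\lambda$ be the cofinality of $\abs{Y}$.
Take an increasing chain of non-empty sets $Y_\alpha$, $\alpha\le\lambda$, continuous at limit
ordinals, with $Y_\lambda=Y$ and $\abs{Y_\alpha}<\abs{Y}$ for $\alpha<\lambda$.
The functions $v_\alpha:=d_{Y_\alpha}-d_Y$ decrease, have values in $[0,1]$, and satisfy
$\abs{\mm}(v_\alpha)\ge b$ for $\alpha<\lambda$.

Put $r:=b/(2\norm{\mm})$.
The decreasing compact sets $\{v_\alpha\ge r\}\subseteq G^\LUC$, $\alpha<\lambda$, have
$\abs{\mm}$-measure at least $b/2$. As $\abs{\mm}$ is Radon, so does their intersection.
Let $\qq$ be the normalized restriction of $\abs{\mm}$ to that intersection.
It is a CBP functional by Lemma~\ref{lemma:positive}(1).
Put $g_0:=1$ and $g_\alpha:=\min(1,v_\alpha/r)$ for $0<\alpha\le\lambda$.
These functions lie in a single $\BLip(\Delta)$, the mapping $\alpha\mapsto g_\alpha(x)$ is
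continuous on $[0,\lambda]$ for every $x\in G$, and
\[
g_\lambda=0,\qquad\qq(g_\alpha)=1\quad\text{for }\alpha<\lambda .
\]

Let $\mathcal C$ be the set of closed subsets of $[0,\lambda]$ that contain $0$ and $\lambda$.
It is compact in the Vietoris topology.
For $C\in\mathcal C$ and $\alpha\in C\setminus\{\lambda\}$, let $\alpha'$ be the next element
of $C$, and put
\[
u_C:=\sup\{g_\alpha-g_{\alpha'}\mid\alpha\in C\setminus\{\lambda\}\}\in\BLip(2\Delta).
\]
Thus $u_C(x)$ is the length of the longest gap in the compact set
$\{g_\alpha(x)\mid\alpha\in C\}\subseteq[0,1]$.
That set depends continuously on $C$ in the Hausdorff metric, so $C\mapsto u_C$ is continuous.

Call $C$ \emph{bounded} iff $C\setminus\{\lambda\}$ has a largest element $\alpha$.
In that case $u_C\ge g_\alpha$ and $\qq(u_C)=1$.
Suppose $C$ is unbounded. For $\varepsilon>0$ and $\alpha\in C\setminus\{\lambda\}$ put
$\phi_\alpha:=(g_\alpha-g_{\alpha'}-\varepsilon)^+$.
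Then $\qq(\phi_\alpha)=0$, because $\phi_\alpha\le1-g_{\alpha'}$ and $\alpha'<\lambda$.
At each point, $\sum_\alpha\phi_\alpha\le1$ and at most $1/\varepsilon$ of the terms are non-zero.
Hence $\sum_\alpha\abs{\phi_\alpha(x)-\phi_\alpha(y)}\le4\Delta(x,y)/\varepsilon$,
and Fact~\ref{fact:sum} gives
$\qq(u_C)\le\varepsilon+\qq(\sum_\alpha\phi_\alpha)=\varepsilon$.
So $\qq(u_C)=0$ for every unbounded $C$.

If $\lambda=\omega$, this is the conclusion of the lemma. Suppose $\lambda>\omega$.
Every neighbourhood of $C\in\mathcal C$ contains, for some $\beta<\lambda$, all $C'\in\mathcal C$
that agree with $C$ on $[0,\beta]$.
As $\lambda$ is regular and uncountable, the same is true of every $G_\delta$ set containing $C$.
Therefore every non-empty $G_\delta$ subset of $\mathcal C$ has both bounded and unbounded members.
But the set of bounded members is $\{C\mid\qq(u_C)>1/2\}$, which has the Baire property.
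Hence it or its complement contains a non-empty $G_\delta$ set, a contradiction.
\qed

\noindent\textbf{Proof of Theorem~\ref{th:finite}}.
Suppose $\mm\notin\UM$. Since $\mm$ is a CBP functional, we have $\qq$, $\Delta$ and $g_n$ as in
Lemma~\ref{lemma:profile}. Fix $h\in\LUC(G)$ with $\norm{\qq-h\mm}<1$, and put
\[
A:=\{f\in\BLip(\Delta+\Delta_h)\mid\mm(f)>0\}.
\]
We show that every set $B\subseteq2^\omega$ of finite class is a continuous preimage of $A$.
Since $A$ is of finite class, that will contradict Fact~\ref{fact:hierarchy}.

Write $1_B=\lim_{n_1}\cdots\lim_{n_k}c_{n_1\dots n_k}$ as in that fact.
Put $L:=4(k+1)$ and $t_j:=1-4j/L$ for $0\le j\le k$.
For $1\le j\le k$, $n\ge0$ and $z\in2^\omega$ define
\begin{align*}
w_{j,n}&:=\min\bigl(1,\;1+L(g_n-t_j),\;1+L(t_j-g_{n+1})\bigr)^+,\\
f_z&:=\sup_{n_1,\dots,n_k}\min\bigl(c_{n_1\dots n_k}(z),w_{1,n_1},\dots,w_{k,n_k}\bigr).
\end{align*}
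Then $0\le f_z\in\BLip(L\Delta)$.
Call $(n_1,\dots,n_k)$ \emph{active} at $x\in G$ iff $w_{j,n_j}(x)>0$ for all $j$.
Since $g_n(x)$ decreases from $1$ to $0$, only finitely many tuples are active at $x$,
and for one of them all $w_{j,n_j}(x)$ equal $1$.
It follows that $z\mapsto f_z$ is continuous, and that $f_z(x)$ lies between the least and the
greatest of the values $c_{n_1\dots n_k}(z)$ at active tuples.

Fix $z$ and $\varepsilon>0$, and put $n_0:=0$.
There is an increasing function $\theta$ on the non-negative integers such that $\theta(n)>n$ and
\[
\abs{c_{n_1\dots n_k}(z)-1_B(z)}\le\varepsilon
\quad\text{whenever } n_j\ge\theta(n_{j-1})\text{ for }1\le j\le k .
\]
Define $M$ by $m_0:=0$ and $m_{i+1}:=\theta(m_i)$.
Let $u_M(x)<1/L$, and let $(n_1,\dots,n_k)$ be active at $x$.
Given $j\ge1$, take $i$ with $m_i\le n_{j-1}<m_{i+1}$. Then
\[
g_{m_{i+2}}(x)>g_{n_{j-1}}(x)-\tfrac2L>t_{j-1}-\tfrac3L=t_j+\tfrac1L>g_{n_j+1}(x),
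\]
so $n_j\ge m_{i+2}\ge\theta(n_{j-1})$.
Thus $\abs{f_z(x)-1_B(z)}\le\varepsilon$ at such points $x$,
and $\abs{f_z-1_B(z)}\le\varepsilon+Lu_M$ on all of $G$.
As $\qq(u_M)=0$ and $\varepsilon$ is arbitrary, $\qq(f_z)=1_B(z)$.

Now $\qq(2f_z-1)$ is $1$ on $B$ and $-1$ off $B$, and $\norm{2f_z-1}\le1$.
By the choice of $h$, we have $\mm(h(2f_z-1))>0$ exactly when $z\in B$.
So $B$ is the preimage of $A$ under the continuous mapping
$z\mapsto h(2f_z-1)/(2L(1+\norm{h}))$ from $2^\omega$ to $\BLip(\Delta+\Delta_h)$.
\qed


\section{Ambitable groups}

A topological group is \emph{SIN} iff its topology is induced by bi-invariant pseudometrics.

\begin{theorem}\label{th:ambitable}
Every SIN group and every unitarily representable group is precompact or ambitable.
\end{theorem}

The method of~\cite{P09} is to move finite sets apart, one at a time, by transfinite recursion.
It needs as many well-separated positions as there are finite sets to be moved.
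Here a whole class of finite sets is moved at each step, and the resulting errors are corrected
at successively finer scales.
A recursion over scales also appears in~\cite{P26}, where it relies on homomorphic projections onto
smaller subgroups.

A set $T\subseteq G$ is \emph{thick} iff for every finite $F\subseteq G$ there is $x$ with
$Fx\subseteq T$.
For an infinite cardinal $\nu$, say that $G$ has a \emph{gap above $\nu$} iff there are a cardinal
$\mu>\nu$, a pseudometric $\Delta\in\rp(G)$ and numbers $0<r<s$ such that
\begin{enumerate}
\item[(a)] $B_rD$ is thick for some $D$ with $\abs{D}\le\mu$;
\item[(b)] for every finite $E\subseteq G$ and every $P\subseteq G$ with $\abs{P}<\mu$, there is a
countable $Q\subseteq G$ such that each finite $F\subseteq B_rE$ satisfies
$Fx\cap B_sP=\emptyset$ for some $x\in Q$.
\end{enumerate}

\begin{lemma}\label{lemma:thick}
Let $G$ have a gap above $\nu$, and let $H$ be a subgroup with $\abs{H}\le\nu$.
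There are thick sets $T_\alpha=T_\alpha H$, $\alpha<\nu$, whose mutual distances are at least $2$
for some $\Delta'\in\rp(G)$.
\end{lemma}

\pf
Let $(E_\beta,\alpha_\beta)$, $\beta<\mu$, list all pairs of a finite subset of $D$ and an ordinal
below $\nu$. By recursion put $P_\beta:=\bigcup_{\gamma<\beta}E_\gamma Q_\gamma H$,
and take $Q_\beta$ from (b) for $E_\beta$ and $P_\beta$.
This is possible because $\abs{P_\beta}\le\max(\abs{\beta},\nu)<\mu$. Define
\[
A_\beta:=B_rE_\beta Q_\beta H\setminus B_sP_\beta,
\qquad T_\alpha:=\bigcup\{A_\beta\mid\alpha_\beta=\alpha\}.
\]
Then $A_\beta H=A_\beta$.
For $\gamma<\beta$ we have $A_\gamma\subseteq B_rP_\beta$, so $\Delta(A_\gamma,A_\beta)\ge s-r$.
Take $\Delta':=2\Delta/(s-r)$.

Given $\alpha$ and a finite $F$, by (a) there are $y\in G$ and $\beta$ such that
$Fy\subseteq B_rE_\beta$ and $\alpha_\beta=\alpha$.
Then $Fyx\subseteq A_\beta$ for some $x\in Q_\beta$. Hence $T_\alpha$ is thick.
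\qed

\begin{lemma}\label{lemma:ambitable}
Assume that $G$ has a gap above $\nu$ whenever $\aleph_0\le\nu<\cov(\Delta)$ for some
$\Delta\in\rp(G)$. Then $G$ is precompact or ambitable.
\end{lemma}

\pf
Let $G$ not be precompact, so that some $\cov(\Delta)$ is infinite.
By Fact~\ref{fact:cov}(2) we may assume that there is no largest $\cov(\Delta)$.
First we prove an approximate statement:
\begin{quote}
$(*)$ For every $\Delta\in\rp(G)$ there is $u\in\LUC(G)$, $\norm{u}\le1$, such that for each
$g\in\BLip(\Delta)$ and each finite $F\subseteq G$, some $x\in G$ satisfies
$\Delta(zx,z)\le1/4$ and $\abs{u(zx)-g(z)}\le1/4$ for all $z\in F$.
\end{quote}
Put $\delta:=1/28$ and $\nu:=\max(\aleph_0,\cov(\Delta/\delta))$. Then $G$ has a gap above $\nu$.
There is a subgroup $H$ such that $\abs{H}\le\nu$, $G=B_\delta H$, and for every finite
$E\subseteq H$ and $y\in G$ some $h\in H$ satisfies $\Delta(wy,wh)\le2\delta$ for all $w\in E$.
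To get $H$, partition $G$ into at most $\nu$ cells of diameter at most $2\delta$.
For a given $E$, classify the elements $y$ by the cells in which the points $wy$, $w\in E$, lie.
There are at most $\nu$ classes. Start with the centres of a cover by $\delta$-balls,
and close under the group operations and under adding a representative of each class.

Choose $g_\alpha\in\BLip(\Delta)$, $\alpha<\nu$, so that on each finite subset of $H$ every
$g\in\BLip(\Delta)$ is within $\delta$ of some $g_\alpha$.
Take $T_\alpha$ and $\Delta'$ from Lemma~\ref{lemma:thick}.
The function equal to $g_\alpha$ on $T_\alpha$ for each $\alpha$ is 1-Lipschitz for
$\Delta+\Delta'$, so it extends to some $u\in\BLip(\Delta+\Delta')$.

Given $g$ and $F$, take a finite $E\subseteq H$ with $F\subseteq B_\delta E$,
and $\alpha$ with $\abs{g-g_\alpha}\le\delta$ on $E$.
Then $\abs{g-g_\alpha}\le3\delta$ on $F$.
Take $y$ with $Fy\subseteq T_\alpha$, take $h\in H$ for $E$ and $y$, and put $x:=yh^{-1}$.
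For $z\in F$ we have $zx\in T_\alpha$ and $\Delta(zx,z)\le4\delta$,
whence $\abs{u(zx)-g(z)}\le7\delta$. This proves $(*)$.

Now fix $\Delta$. We construct $f_n\in\LUC(G)$ such that for each $g\in\BLip(\Delta)$ and each
finite $F$ there is $x$ with
\begin{equation}\label{eq:approx}
\abs{f_n(zx)-g(z)}\le2^{-n}\quad\text{for }z\in F .
\end{equation}
Let $f_0:=0$. Given $f_n$, take $u_n$ from $(*)$ for $\Delta_n:=2^n(\Delta+\Delta_{f_n})$,
and put $f_{n+1}:=f_n+2^{-n}u_n$.
Let $g$, $F$ and $x$ satisfy (\ref{eq:approx}).
Truncate the function $y\mapsto2^n(g(yx^{-1})-f_n(y))$ to $[-1,1]$.
The result is in $\BLip(\Delta_n)$, and the truncation has no effect on $Fx$.
Apply $(*)$ to this function and the set $Fx$. We get $x'$ such that, for $z\in F$, both
\[
\abs{f_n(zxx')-f_n(zx)}\quad\text{and}\quad\abs{2^{-n}u_n(zxx')-g(z)+f_n(zx)}
\]
are at most $2^{-n-2}$. Hence (\ref{eq:approx}) holds for $n+1$ with $xx'$ in place of $x$.

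The $f_n$ converge uniformly to some $f\in\LUC(G)$, and $\BLip(\Delta)\subseteq\clorb{f}$
by~(\ref{eq:approx}).
\qed

It remains to find the gaps. For SIN groups we use a form of the partition regularity of piecewise
syndetic sets (see~\cite[4.4]{HiS}).

\begin{lemma}\label{lemma:cover}
Let $N\subseteq G$ be such that $KN$ is not thick for any finite $K$.
Then some countable subset of $G$ is not covered by finitely many right translates of $N$.
\end{lemma}

\pf
It is enough to find finite sets $Q_k$ that are not covered by $k$ right translates of $N$.
Put $Q_0:=\{e\}$. Given $Q_k$, take a finite $R$ that has no right translate inside $Q_k^{-1}N$,
and put $Q_{k+1}:=Q_kR$.
For any $y_0,\dots,y_k$ there is $z\in R$ with $zy_0^{-1}\notin Q_k^{-1}N$.
Then $Q_kz$ is disjoint from $Ny_0$, and it is not covered by $Ny_1,\dots,Ny_k$.
\qed

For a group $G$ of linear isometries of a Hilbert space $\Hil$ and an infinite cardinal $\lambda$,
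let $\mathcal E_\lambda$ be the set of closed subspaces of density at most $\lambda$, and put
\[
\rho_\lambda(\xi):=\inf_{E\in\mathcal E_\lambda}\,\sup_{x\in G}\,\dist(x\xi,E).
\]
The infimum is attained, since $\mathcal E_\lambda$ is closed under countable joins.
The function $\rho_\lambda$ is a $G$-invariant seminorm dominated by the norm.
Its kernel $\Hil_\lambda$ is the closed subspace of the vectors whose orbits have density at
most $\lambda$.

\begin{lemma}\label{lemma:orbit}
$\dist(\xi,\Hil_\lambda)\le\rho_\lambda(\xi)$ for every $\xi\in\Hil$.
\end{lemma}

\pf
Let $a:=\rho_\lambda(\xi)$ and $\varepsilon>0$.
We find $\xi'$ with $\norm{\xi-\xi'}\le a+\varepsilon$ and $\rho_\lambda(\xi')\le3\varepsilon$.
Iterating this with a summable sequence $(\varepsilon_i)$ gives a Cauchy sequence whose limit is in
$\Hil_\lambda$ and within $a+4\sum_i\varepsilon_i$ of $\xi$, which proves the lemma.

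Let $E$ attain the infimum; then so does every $yE$, $y\in G$.
Let $Z$ be dense in $E$, $\abs{Z}\le\lambda$.
For each $\zeta\in Z$ with $\rho_\lambda(\zeta)>3\varepsilon$ choose $y_\zeta\in G$ such that
$\dist(\zeta,y_\zeta E)>3\varepsilon$.
Let $E'\in\mathcal E_\lambda$ contain $E$ and all $y_\zeta E$,
and take $x$ with $\dist(x\xi,E')^2\ge a^2-\varepsilon^2$.
By the Pythagorean theorem, the orthogonal projections of $x\xi$ on $E$ and on each $y_\zeta E$ are
within $\varepsilon$ of its projection on $E'$.
Take $\zeta\in Z$ within $\varepsilon$ of the projection on $E$.
If $y_\zeta$ were defined, we would get $\dist(\zeta,y_\zeta E)\le3\varepsilon$.
Hence $\rho_\lambda(\zeta)\le3\varepsilon$, and $\xi':=x^{-1}\zeta$ is as required.
\qed

\noindent\textbf{Proof of Theorem~\ref{th:ambitable}}.
Let $\aleph_0\le\nu<\cov(\Delta_0)$ for some $\Delta_0\in\rp(G)$.
By Lemma~\ref{lemma:ambitable} it is enough to find a gap above $\nu$.

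\emph{SIN groups.}
Take a bounded bi-invariant $\Delta\in\rp(G)$ with $\cov(\Delta)>\nu$.
The sets $B_r$ are invariant under conjugation. For cardinals $\lambda\ge\nu$ put
\[
a(\lambda):=\inf\{r>0\mid B_rD\text{ is thick for some }D\text{ with }\abs{D}\le\lambda\}.
\]
If $B_rD$ is thick then it contains a right translate of every pair $\{e,z\}$,
so $G=B_rDD^{-1}B_r\subseteq B_{2r}DD^{-1}$. Therefore $a(\nu)\ge1/2$.
On the other hand, $a(\abs{G})=0$.
Let $\mu>\nu$ be the least cardinal with $a(\mu)<a(\nu)$, and choose $a(\mu)<r<s<a(\nu)$.
Then (a) holds.

To prove (b), let $\abs{P}<\mu$ and $N:=(B_sP)^{-1}$.
For finite $K$, the set $KN=B_sKP^{-1}$ is not thick, by the minimality of $\mu$.
Let $R$ be the countable set from Lemma~\ref{lemma:cover}.
For every finite $F$ there is $y\in R\setminus NF$, and then $Fy^{-1}\cap B_sP=\emptyset$.
So (b) holds with $Q:=R^{-1}$.

\emph{Unitarily representable groups.}
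We have $\Hil_\nu\ne\Hil$, for otherwise $\cov(\Delta_0)\le\nu$.
Let $\mu>\nu$ be the least cardinal with $\Hil_\mu\ne\Hil_\nu$.
Take $\xi\in\Hil_\mu$ of norm $3$ orthogonal to $\Hil_\nu$, and put
$\Delta(x,y):=\norm{x^{-1}\xi-y^{-1}\xi}$, $r:=1/4$ and $s:=1/2$.
Then (a) holds, because $G$ has a $\Delta$-dense subset of cardinality at most $\mu$.

By Lemma~\ref{lemma:orbit}, $\rho_\lambda(\xi)=3$ for $\nu\le\lambda<\mu$.
Hence $G\ne B_2P$ whenever $\abs{P}<\mu$.
By Fact~\ref{fact:cov}(1), for finite $E$ and $\abs{P}<\mu$ there is $x\notin E^{-1}B_1P$.
Then $B_rEx\cap B_sP=\emptyset$, and (b) holds with $Q:=\{x\}$.
\qed


\section{Generalized centres}

For $S\subseteq\LUC(G)^\ast$ with the weak$^\ast$ topology, let $\Lfin(S)$ be the set of those
$\mm\in S$ for which all the functions $\nn\mapsto\mm\star\nn(f)$, $f\in\LUC(G)$, are of finite
class on $S$. By Fact~\ref{fact:basic},
\[
S\cap\UM\subseteq\Lambda(S)\subseteq\Lfin(S)\subseteq\LCBP(S).
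\]
The passage from functionals to centres is the same as in~\cite{P11}.

\begin{theorem}\label{th:centres}
Let $G$ be precompact or ambitable, and $G^\LUC\subseteq S\subseteq\LUC(G)^\ast$. Then
\[
\Lambda(S)=\Lfin(S)=S\cap\UM .
\]
If $G$ also satisfies either assumption of Theorem~\ref{th:hilbert}, then this set equals
$\LCBP(S)$.
\end{theorem}

\pf
For precompact $G$ all these sets equal $S$. Let $G$ be ambitable and $\mm\in\Lfin(S)$.
Given $\Delta\in\rp(G)$, take $f$ with $\BLip(\Delta)\subseteq\clorb{f}$.
The function $\mm\circ\varphi_f$ is of finite class on $G^\LUC$.
By Fact~\ref{fact:basic} and Lemma~\ref{lemma:quotient}, $\mm$ is of finite class on $\clorb{f}$,
hence on $\BLip(\Delta)$. Theorem~\ref{th:finite} gives $\mm\in\UM$.
For $\mm\in\LCBP(S)$ use Fact~\ref{fact:quotient} and Theorem~\ref{th:hilbert} in the same way.
\qed

Theorem~\ref{th:ambitable} now yields two corollaries with no restriction on the size of the group.
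In both, $G^\LUC\subseteq S\subseteq\LUC(G)^\ast$.
For the first, recall that the Mazur map is a uniform homeomorphism between the unit balls of $L_p$
and $L_2$ when $1\le p<\infty$~\cite[Ch.9]{BL}.

\begin{corollary}\label{cor:CBP}
$\Lambda(S)=\LCBP(S)=S\cap\UM$ for every unitarily representable group $G$,
and for the additive group of every space $L_p$, $1\le p<\infty$.
\end{corollary}

\begin{corollary}\label{cor:fin}
$\Lambda(S)=\Lfin(S)=S\cap\UM$ for every SIN group $G$ and for every separable group $G$.
\end{corollary}

The next theorem shows that the word ``finite'' is essential in Theorem~\ref{th:centres},
and that reflexive spaces cannot replace Hilbert spaces in Theorem~\ref{th:hilbert}.
Let $T^\ast$ be Tsirelson's original space~\cite{Ts,FJ}.
It is a separable reflexive space of sequences $x=(x(l))_{l\ge1}$ tending to $0$,
it contains all finitely supported sequences, and $\norm{x}_\infty\le\norm{x}$.
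Moreover $\norm{x}\le2\norm{x}_\infty$ whenever $x$ is supported by a set $a$ with
$\abs{a}\le\min a$.

\begin{theorem}\label{th:example}
Let $G$ be the additive group of $c_0$ or of $T^\ast$.
There is $\pp\in G^\LUC\setminus\UM$ such that, for every $f\in\LUC(G)$ and $t\in\real$, the set
\[
\{\nn\in\LUC(G)^\ast\mid\pp\star\nn(f)>t\}
\]
is a countable union of sets of finite class.
Hence $\pp\in\LCBP(S)\setminus\Lambda(S)$ whenever $G^\LUC\subseteq S\subseteq\LUC(G)^\ast$.
\end{theorem}

The construction uses the fact, familiar from Kalton's work~\cite{Kal}, that averages of the summing
basis of $c_0$ over interlacing sets of integers are close to each other.
\vspace{3mm}

\pf
Let $\omega_f(\delta):=\sup\{\abs{f(x)-f(y)}\mid\norm{x-y}\le\delta\}$.
We shall define functions $V_k\colon\LUC(G)\to\real$, $k\ge1$, with three properties:
\begin{enumerate}
\item[(i)] $V_k$ is obtained from point evaluations by finitely many rounds of countable suprema
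and infima.
\item[(ii)] $V_k(g_n)=1$ for all $n$, where $g_n(x):=\min(1,\sup_{l\ge n}\abs{x(l)})$.
\item[(iii)] For finitely many pairs $(f_i,k_i)$ and $\varepsilon>0$, there is $x\in G$ such that
\[
\abs{f_i(x)-V_{k_i}(f_i)}\le\omega_{f_i}(2/k_i)+\varepsilon\quad\text{for all }i.
\]
\end{enumerate}

These properties imply the theorem.
By (iii) for the pairs $(f,k)$ and $(f,k')$, the limit $\pp(f):=\lim_kV_k(f)$ exists, and
$\abs{\pp(f)-V_k(f)}\le\omega_f(2/k)$.
By (iii) again, $\pp$ is in the pointwise closure of the evaluations, so $\pp\in G^\LUC$.
The functions $g_n$ are 1-Lipschitz and tend pointwise to $0$, so $\pp\notin\UM$ by (ii).
Since $\omega_{\varphi_f(\nn)}\le\norm{\nn}\,\omega_f$, the set in the theorem is
\[
\bigcup_{j,k\ge1}\{\nn\mid\norm{\nn}\le j\text{ and }V_k(\varphi_f(\nn))>t+j\,\omega_f(2/k)\}.
\]
Each function $\nn\mapsto\varphi_f(\nn)(x)$ is weak$^\ast$ continuous,
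so by (i) the sets in this union are of finite class.
Finally, $\pp\notin\Lambda(S)$ by Corollary~\ref{cor:fin}.

For both spaces, the proof of (iii) rests on one observation.
Given the numbers $k_i$, fix distinct \emph{times} $\tau_{ij}\in((j-1)/k_i,\,j/k_i)$,
$1\le j\le k_i$. Suppose that finite sets $a_{ij}$ of positive integers increase with $\tau_{ij}$,
and put
\[
x_i:=\frac1{k_i}\sum_{j=1}^{k_i}1_{a_{ij}} .
\]
Let $x(l):=1-\min\{\tau_{ij}\mid l\in a_{ij}\}$, and $x(l):=0$ if $l$ is in no $a_{ij}$.
Since $k_ix_i(l)$ is the number of those $j$ for which $\tau_{ij}\ge1-x(l)$, we have
\begin{equation}\label{eq:interlace}
\norm{x-x_i}_\infty\le1/k_i\quad\text{for all }i .
\end{equation}

\emph{The space $c_0$.} Define
\[
V_k(f):=\limsup_{s_1\to\infty}\cdots\limsup_{s_k\to\infty}\;
f\Bigl(\frac1k\sum_{j=1}^k1_{[1,s_j]}\Bigr).
\]
Properties (i) and (ii) are clear.
In an iterated upper limit, the outermost variable can be fixed at an arbitrarily large value
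while changing the limit by as little as we wish.
So we can choose integers $s_{ij}$ in the order of the times $\tau_{ij}$, each larger than all those
chosen before, so that the sets $a_{ij}:=[1,s_{ij}]$ give
$\abs{f_i(x_i)-V_{k_i}(f_i)}\le\varepsilon$ for all $i$.
Now (iii) follows from (\ref{eq:interlace}).

\emph{The space $T^\ast$.}
For positive integers with $2s_j\le s_{j+1}$ and $2s_k\le t_k\le\dots\le t_1$, put
\[
v(f;s,t):=\sup_{b_1}\,\inf_{a_1}\cdots\sup_{b_k}\,\inf_{a_k}\;
f\Bigl(\frac1k\sum_{j=1}^k1_{a_j}\Bigr).
\]
Here $a_0:=\emptyset$, and $b_j$ and $a_j$ range over the non-empty sets of integers such that
\[
a_{j-1}\subseteq b_j\subseteq a_j\subseteq[t_j,\infty),\qquad
\abs{b_j}\le s_j,\qquad\abs{a_j}\le2s_j .
\]
Each of these ranges is countable and non-empty. Define
\[
V_k(f):=\limsup_{s_1\to\infty}\cdots\limsup_{s_k\to\infty}\;
\limsup_{t_k\to\infty}\cdots\limsup_{t_1\to\infty}\;v(f;s,t).
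\]
Then (i) holds. So does (ii), because the argument of $f$ equals $1$ on
$a_1\subseteq[t_1,\infty)$.

To prove (iii), list each pair $(f_i,k_i)$ twice before fixing the times,
and call one copy \emph{high} and the other \emph{low}.
Choose the $s_{ij}$ in the order of increasing times, and after them the $t_{ij}$ in the order of
decreasing times.
As before, we can make each integer at least twice the previous one, and ensure that
$v_i:=v(f_i;(s_{ij})_j,(t_{ij})_j)$ is within $\varepsilon/2$ of $V_{k_i}(f_i)$.

Next choose the sets $b_{ij}$ and $a_{ij}$ in the order of increasing times.
At time $\tau_{ij}$, let $c$ be the most recently chosen set $a_{i'j'}$;
at the first time, let $c$ be the singleton of the largest $t_{i'j'}$.
Then $a_{i,j-1}\subseteq c\subseteq[t_{ij},\infty)$ and $\abs{c}\le s_{ij}$.
\begin{itemize}
\item If $i$ is high, choose $b_{ij}$ that attains the corresponding supremum in $v_i$ up to
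$\varepsilon/(2k_i)$, and put $a_{ij}:=b_{ij}\cup c$.
\item If $i$ is low, put $b_{ij}:=c$, and choose $a_{ij}$ that attains the corresponding infimum in
$v_i$ up to $\varepsilon/(2k_i)$.
\end{itemize}
These choices are admissible and $a_{ij}\supseteq c$, so the sets $a_{ij}$ increase with time.
An arbitrary choice cannot give less than an infimum or more than a supremum.
Hence $f_i(x_i)\ge v_i-\varepsilon/2$ for high $i$, and $f_i(x_i)\le v_i+\varepsilon/2$ for low $i$.

The last set $a$ chosen supports every $x-x_i$, and $\abs{a}\le\min a$.
By (\ref{eq:interlace}), $\norm{x-x_i}\le2/k_i$.
The high and the low copy of each pair now give the two inequalities in (iii).
\qed


\section{Variations and open problems}

The group operation plays no role in Section~\ref{s:functionals}.
With uniformly continuous pseudometrics in place of $\rp(G)$, the proofs of
Theorem~\ref{th:finite} and of the first case of Theorem~\ref{th:hilbert} apply to every uniform
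space.

No uniquely amenable group is ambitable~\cite[Cor.5.5]{P09}.
So by Theorem~\ref{th:ambitable}, a uniquely amenable group that is SIN or unitarily representable
is precompact.

I have not been able to remove the assumption ``precompact or ambitable'' from
Theorem~\ref{th:centres}, although no group is known to violate it.
By Lemma~\ref{lemma:ambitable} it would suffice to find gaps in an arbitrary group.
The argument for SIN groups does not carry over, because it compares the thickness of $B_rD$ with
that of $DB_r$.

Theorems~\ref{th:hilbert} and~\ref{th:example} do not amount to a characterization of the groups
that satisfy (\ref{eq:main}).
The construction in $T^\ast$ uses uniformly isomorphic copies of $\ell_\infty^n$ for all $n$.
Does (\ref{eq:main}) hold for the additive group of every uniformly convex Banach space?


\end{document}
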